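# Stability of the analytic non-homogeneous condensates of the (2+1)-dimensional Yang-Mills-Higgs-Chern-Simons theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the stability, under arbitrary perturbations with fixed boundary values, of the analytic condensates of the $SU(2)$ Yang-Mills-Higgs-Chern-Simons theory on a finite cylinder. The condensates of Canfora, Flores-Alfonso, Lagos and Vera belong to an infinite-dimensional family of chiral solutions, which we classify. When the Higgs profile has no zero between the ends of the cylinder, these solutions saturate a BPS bound that holds without any ansatz. When the profile is strictly positive, the stationary condensates with gauge field orthogonal to the Higgs field are non-linearly stable: the distance to a circle of such condensates, in the energy norm, never exceeds a fixed multiple of its initial value. This holds for perturbations of any size and for all couplings. The twelve linearized equations reduce to a six-component Sturm-Liouville problem. It shows that a stationary condensate is free of growing modes on cylinders of every radius if and only if its Higgs profile has no interior zero.

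## I. INTRODUCTION

Non-homogeneous condensates are expected in strongly interacting matter at finite density, a regime in which analytic control is scarce. The $(2+1)$-dimensional Georgi-Glashow model is a natural laboratory for them, since it is non-Abelian, it confines [1], and it admits a Chern-Simons mass term [2].

Canfora, Flores-Alfonso, Lagos and Vera [3] constructed exact condensates of this model on a cylinder. The Higgs profile is a constant, a kink or an elliptic function, and the gauge profile obeys a Lamé equation. Related solutions in $(3+1)$ dimensions carry arbitrary functions of a light-like coordinate [4], and a self-gravitating Yang-Mills-Chern-Simons wave with such a function appears in [5]. This freedom goes back to Coleman's plane waves [6]. It is also familiar from travelling waves on defects [7] and from chiral strings [8].

Much less is known about stability. Ref. [3] tests perturbations of two profile functions, at linear order and without the Chern-Simons term. It leaves the full system of twelve equations open. The tests in the related work [9] are also partial. The issue is a real one, because chromomagnetic backgrounds often have unstable charged modes [10]. Thus we ask: *which of these condensates survive when every field is allowed to fluctuate?*

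We show that the answer is governed by the zeros of the Higgs profile. Without interior zeros there is a BPS bound and there are no growing modes. If the profile is also non-zero at the ends, we obtain a non-linear estimate valid for all times and amplitudes. This covers all the constant-Higgs condensates of [3] on finite cylinders. An interior zero produces an instability, even when the radial test of [3] is passed. To our knowledge, these results are new.

Several tools are borrowed. We use the energy splitting of Lassoued and Mironescu [11], the idea of combining energy and momentum into a Lyapunov functional [12], and the light-cone elimination of constrained fields [13]. The negative direction at a zero of the Higgs field is that of the Abelian Higgs sphaleron [14]. What has to be controlled here is its interplay with a gauge background of arbitrary strength.

Section II presents the model and Section III the chiral condensates. The BPS bound is derived in Section IV and non-linear stability in Section V. Section VI treats small fluctuations, and Section VII contains our conclusions.

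## II. THE MODEL

### A. Yang-Mills-Higgs-Chern-Simons theory

We identify $su(2)$ with $\mathbb R^3$, with basis $e_1,e_2,e_3$ and covariant derivative $D_\rho=\partial_\rho+A_\rho\times$. The action is

$$
I=\frac1{e^2}\int d^3x\Big[-\tfrac14F_{\rho\sigma}\cdot F^{\rho\sigma}-\tfrac12D_\rho\varphi\cdot D^\rho\varphi-V+\tfrac\mu2\varepsilon^{\rho\sigma\tau}A_\rho\cdot\big(\partial_\sigma A_\tau+\tfrac13A_\sigma\times A_\tau\big)\Big].
$$

Here $V=\frac\gamma4(|\varphi|^2-v^2)^2$ with $\gamma,v>0$, the topological mass $\mu$ is any real number, and $\varepsilon^{txy}=-1$. Our $\varphi$, $v$ and $\gamma$ correspond to $e\varphi$, $e\,vev$ and $\gamma/e^2$ in [3]. The metric is

$$
ds^2=-dt^2+dx^2+dy^2,\qquad 0\le x\le\ell<\infty,\qquad y\sim y+2\pi L .
$$

With $E_i=F_{ti}$, $B=F_{xy}$ and $\Pi=D_t\varphi$, the field equations are

$$
\begin{aligned}
\mathcal G&\equiv D_xE_x+D_yE_y-\mu B+\varphi\times\Pi=0,\\
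\mathcal X&\equiv D_tE_x+D_yB-\mu E_y+\varphi\times D_x\varphi=0,\\
\mathcal Y&\equiv D_tE_y-D_xB+\mu E_x+\varphi\times D_y\varphi=0,\\
\mathcal H&\equiv D_t\Pi-D_x^2\varphi-D_y^2\varphi+\gamma(|\varphi|^2-v^2)\varphi=0 .
\end{aligned}\tag{1}
$$

The Bianchi identity $D_tB=D_xE_y-D_yE_x$ implies the off-shell relation

$$
D_t\mathcal G-D_x\mathcal X-D_y\mathcal Y=\varphi\times\mathcal H.\tag{2}
$$

We write $u=t-y$, $\partial_\pm=\partial_t\pm\partial_y$ and $D_\pm=D_t\pm D_y$. A prime denotes $\partial_x$, and $\perp$ denotes the projection orthogonal to $e_3$. All fields are smooth.

### B. Boundary conditions, energy and momentum

We call $x=0$ and $x=\ell$ the walls. Given a background, a configuration is *admissible* if $A_t$, $A_y$ and $\varphi$ take their background values on the walls. No condition is imposed on $A_x$.

Below, $\int$ is the integral over the cylinder, $\oint$ is the integral over $y$, and $[\,\cdot\,]_0^\ell$ is the difference between the walls. In units of $1/e^2$, the energy and momentum are

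$$
H=\int\Big\{\tfrac12\big(|E_x|^2+|E_y|^2+|B|^2+|\Pi|^2+|D_x\varphi|^2+|D_y\varphi|^2\big)+V\Big\},\qquad
P=\int\big\{E_x\cdot B-\Pi\cdot D_y\varphi\big\}.
$$

As shown in the Appendix, every solution satisfies

$$
\dot H=\oint\big[E_y\cdot B+\Pi\cdot D_x\varphi\big]_0^\ell,\qquad
\dot P=\oint\big[E_x\cdot E_y-D_x\varphi\cdot D_y\varphi\big]_0^\ell .\tag{3}
$$

## III. ANALYTIC CHIRAL CONDENSATES

### A. Solving the field equations

We call a solution *chiral* if it is covariantly constant along $\partial_+$, that is,

$$
E_x=B,\qquad E_y=0,\qquad D_+\varphi=0.\tag{4}
$$

These conditions can be integrated completely. Choose the gauge $A_t+A_y=0$. Then (4) says that the fields depend only on $(u,x)$. A further transformation depending on $(u,x)$ removes $A_x$. Hence $A=a(u,x)\,du$ and $E_x=B=-a'$, and (1) becomes

$$
\varphi\times\varphi'=0,\qquad \varphi''=\gamma(|\varphi|^2-v^2)\varphi,\qquad a''-\mu a'=\varphi\times(\partial_u\varphi+a\times\varphi).
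$$

By the first two equations, $\varphi$ stays on a fixed line in $\mathbb R^3$ for each $u$. On any interval of $u$ where $\varphi(u,\cdot)\not\equiv0$, a $u$-dependent rotation aligns this line with $e_3$. We have shown the following.

**Result 1.** *On every such interval, a chiral solution is gauge equivalent to*

$$
A=a(u,x)\,du,\qquad\varphi=h(u,x)\,e_3,\qquad h''=\gamma(h^2-v^2)h,\qquad a''-\mu a'=h^2a_\perp.\tag{5}
$$

*Conversely, every solution of the last two equations that is $2\pi L$-periodic in $u$ solves (1).*

We call the fields (5), with $h\not\equiv0$, *condensates*. Their data at $x=0$ are eight functions of $u$, restricted only by the requirement that $h$ stay finite on $[0,\ell]$. A condensate is *stationary* if it does not depend on $u$. The profiles used in [3] are

$$
h=v,\qquad h=\sqrt{\tfrac2\gamma}\,\kappa b\,\mathrm{sn}\big(b(x-x_0),\kappa\big),\qquad b^2=\frac{\gamma v^2}{1+\kappa^2},\tag{6}
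$$

where $\kappa=1$ gives the kink. For the second profile, $e^{-\mu x/2}a_\perp$ solves the Lamé equation of [3], with $l(l+1)=2/\gamma$.

### B. Mapping with the known condensates

Let $T_j=-i\sigma_j/2$, $\Phi=pu/L$ and $\varrho=\exp(\Phi T_3)$. The solutions of [3] are

$$
A=\lambda\,U^{-1}dU,\qquad U=\varrho\,e^{-2\alpha T_1}\varrho^{-1},\qquad \varphi\propto h\,\varrho T_1\varrho^{-1},\qquad 2\lambda-1=\pm\frac{\cos\alpha}{\sqrt{\cos^2\alpha+k}},
$$

with $\alpha=\alpha(x)$. Transforming with $\varrho^{-1}$ aligns $\varphi$ with $T_1$ and gives

$$
A=-2\lambda T_1\,d\alpha+(\mathrm{Re}\,z\;T_3-\mathrm{Im}\,z\;T_2)\,d\Phi,\qquad z=1-\lambda+\lambda e^{2i\alpha}.
$$

The relation between $\lambda$ and $\alpha$ yields

$$
z=\pm\sqrt{k+1}\,(2\lambda-1)\,e^{i\Theta},\qquad \Theta=\alpha\pm\arcsin\frac{\sin\alpha}{\sqrt{k+1}},\qquad d\Theta=2\lambda\,d\alpha .
$$

The transformation $\exp(-\Theta T_1)$ therefore removes both $A_x$ and the phase of $z$. After a constant rotation we obtain (5), with

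$$
a=w(x)\,e_1,\qquad w=\frac pL\sqrt{k+1}\,(2\lambda-1).\tag{7}
$$

So the solutions of [3] are stationary condensates in which $a$ has a fixed direction orthogonal to the Higgs field. Their charge $Q^H$ equals $\pm2\pi Lv\,e^{-2}[w^2]_0^\ell$. The bound associated with it in [3] was derived within the ansatz. We now derive a bound for all configurations.

## IV. THE BPS BOUND

Fix a condensate, not necessarily stationary, with $h>0$ for $0<x<\ell$. The profile may vanish on the walls. Define

$$
\Delta=\frac12\int\Big\{|E_x-B|^2+|E_y|^2+|D_+\varphi|^2+\Big|D_x\varphi-\frac{h'}h\varphi\Big|^2+\frac\gamma2\big(|\varphi|^2-h^2\big)^2\Big\},\tag{8}
$$

and let $H_h=\int\{\frac12h'^2+V(h)\}$. The latter is independent of time because $h$ is periodic in $u$.

**Result 2.** *Every admissible configuration satisfies*

$$
H=P+H_h+\Delta\ \ge\ P+H_h .\tag{9}
$$

*For admissible solutions $\Delta$ is conserved. It vanishes precisely when the solution is gauge equivalent to a condensate with Higgs profile $h$.*

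Indeed, the density of $H-P$ is

$$
\tfrac12\big(|E_x-B|^2+|E_y|^2+|D_+\varphi|^2+|D_x\varphi|^2\big)+V .
$$

Using $h''=\gamma(h^2-v^2)h$, we obtain a gauge-covariant form of the splitting of [11]:

$$
\tfrac12|D_x\varphi|^2+V(\varphi)=\tfrac12h'^2+V(h)+\tfrac12\Big|D_x\varphi-\frac{h'}h\varphi\Big|^2+\frac\gamma4(|\varphi|^2-h^2)^2+\tfrac12\Big(\frac{h'}h(|\varphi|^2-h^2)\Big)' .
$$

The last term integrates to zero because $|\varphi|=h$ on the walls. This remains true if $h$ vanishes on a wall: the zero is simple, and $|\varphi|^2-h^2$ vanishes there to second order. This proves (9).

From (3),

$$
\dot H-\dot P=\oint\big[E_y\cdot(B-E_x)+D_x\varphi\cdot D_+\varphi\big]_0^\ell=0,
$$

since $E_y$ and $D_+\varphi$ vanish on the walls for admissible fields. Hence $\Delta$ is conserved.

Finally, $\Delta=0$ means that (4) holds and that $\varphi/h$ is a unit vector with $D_x(\varphi/h)=0$. The construction of Section III then gives (5). The converse is immediate.

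Thus the five quantities in (8) stay small in $L^2$ if they are small initially. This does not yet control $B$ or $D_y\varphi$, since chiral waves of any size have $\Delta=0$. A second conserved quantity supplies the missing control.

## V. NON-LINEAR STABILITY

In this section the condensate is stationary, $h>0$ on the closed interval $[0,\ell]$, and $a\perp e_3$. We write $a_0=a(0)$ and $a_\ell=a(\ell)$. The norms of $L^2$ on the cylinder and on the circle are $\|\cdot\|$ and $\|\cdot\|_\circ$. The letter $C$ denotes constants that depend only on the condensate, the couplings, $\ell$ and $L$.

### A. The distance to the condensate

For $m\in\mathbb R^3$, let $\chi_m(x)$ solve

$$
\chi''-\mu\chi'=h^2\chi_\perp,\qquad\chi(0)=a_0,\qquad\chi(\ell)=m.\tag{10}
$$

The homogeneous problem has only the zero solution, as one sees by multiplying it by $e^{-\mu x}\chi$ and integrating. Hence $\chi_m$ exists, is unique and is affine in $m$.

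Let $R_\theta$ be the rotation by $\theta$ about $e_3$, and put $a^\theta=\chi_{R_\theta a_\ell}$. The condensate $(a^\theta,h)$ becomes admissible after the gauge transformation $R_{-\theta x/\ell}$. We thus have a circle of admissible condensates, with the original one at $\theta=0$. For the boundary conditions of [3] one has $a_0=0$, and this circle is the orbit of a $U(1)$ symmetry.

At a fixed time, transform an admissible configuration to the gauge $A_x=0$, using the transformation that equals the identity at $x=0$. Its value $g(y)\in SO(3)$ at $x=\ell$ is the Wilson line across the cylinder. Define $\Omega$ and $n$ by

$$
(\partial_yg)\,g^{-1}=\Omega\times,\qquad n=ge_3 .
$$

In this gauge the boundary values are

$$
-A_y|_0=a_0,\qquad -A_y|_\ell=ga_\ell+\Omega,\qquad\varphi|_0=h(0)e_3,\qquad\varphi|_\ell=h(\ell)\,n.\tag{11}
$$

Collect the fields in this gauge into

$$
\mathcal F=(E_x,E_y,B,\Pi,D_x\varphi,D_y\varphi,\varphi,|\varphi|^2),
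$$

and let $\mathcal F^\theta$ be their values on the condensate $(a^\theta,h)$. We define

$$
d_\theta^2=\|\mathcal F-\mathcal F^\theta\|^2+\|g-R_\theta\|_\circ^2,\qquad d=\min_\theta d_\theta .
$$

This distance controls every term of the energy. It is invariant under gauge transformations that are trivial on the walls.

**Result 3.** *There is a constant $C$ such that every smooth admissible solution satisfies*

$$
d(t)\le C\,d(0)\tag{12}
$$

*throughout its interval of existence. No smallness of $d(0)$, $a$ or $\mu$ is assumed.*

### B. A second conserved quantity

In the original gauge, $E_y=0$ and $\Pi=-D_y\varphi=a\times\varphi$ on the walls. Equation (3) and $\mathcal X=0$ give

$$
\dot P=\oint\big[a\cdot(\varphi\times D_x\varphi)\big]_0^\ell=-\oint\big[a\cdot(D_tE_x+D_yB)\big]_0^\ell=-\frac d{dt}\oint\big[a\cdot E_x\big]_0^\ell .
$$

In the last step we used that $A_t=-A_y=a$ is constant on each wall. Therefore

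$$
\mathcal P=P+\oint\Big[a\cdot E_x+\frac\mu2|a|^2\Big]_0^\ell\tag{13}
$$

is conserved. The constant term is included so that $\mathcal P$ vanishes on the condensate.

We evaluate $\mathcal P$ in the gauge $A_x=0$. The key step is to extend the boundary values of $a$ to the interior by

$$
\chi(x,y)=\chi_{g(y)a_\ell}(x),
$$

which follows the Wilson line of the perturbed configuration. The boundary term in (13) is $\int(\chi\cdot E_x+\frac\mu2|\chi|^2)'$. The Gauss law and an integration by parts in $y$ give

$$
\mathcal P=\int\big\{E_x\cdot\beta-\Pi\cdot\psi+E_y\cdot D_y\chi+\mu\,\chi\cdot\beta\big\},\qquad \beta=B+\chi',\qquad\psi=D_y\varphi+\chi\times\varphi .
$$

Now substitute $E_x=(E_x-B)+\beta-\chi'$ and $-\Pi=\psi-\chi\times\varphi-D_+\varphi$. With $M^2=\|\beta\|^2+\|\psi\|^2$, we find

$$
\mathcal P=M^2+\int\big\{(E_x-B)\cdot\beta-D_+\varphi\cdot\psi+E_y\cdot D_y\chi\big\}-\mathcal B,\tag{14}
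$$

$$
\mathcal B=\int\big\{(\chi'-\mu\chi)\cdot\beta+(\chi\times\varphi)\cdot\psi\big\}.
$$

### C. The main estimate

We claim that

$$
|\mathcal P-M^2|\le C_1\sqrt\Delta\;M\tag{15}
$$

for a constant $C_1$ independent of the configuration.

Put $c=-A_y-\chi$ and $\xi=\varphi-he_3$. Then

$$
\beta=-c',\qquad\psi=\partial_y\xi-c\times\varphi,\qquad D_y\chi=\partial_y\chi-c\times\chi .
$$

By (11), $c=0$ at $x=0$ and $c=\Omega$ at $x=\ell$. Since $|ga_\ell|=|a_\ell|$, both $\chi$ and $\chi'$ are uniformly bounded. Also $|\partial_y\chi|+|\partial_y\chi'|\le C|\Omega|$. Integrating $c'=-\beta$ from $x=0$ gives

$$
\|c\|+\|\Omega\|_\circ+\|\partial_y\chi\|+\|D_y\chi\|\le CM.\tag{16}
$$

Next, $\Delta$ controls $\|h(\varphi/h)'\|^2$, and $\varphi/h$ goes from $e_3$ at $x=0$ to $n$ at $x=\ell$. As $h$ is bounded away from zero,

$$
\|\xi\|+\|\xi'\|+\|n-e_3\|_\circ\le C\sqrt\Delta.\tag{17}
$$

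By (8) and (16), the integral displayed in (14) is at most $C\sqrt\Delta\,M$ in absolute value.

It remains to estimate $\mathcal B$, which at first sight is linear in the perturbation. We have

$$
(\chi\times\varphi)\cdot\psi=(\chi\times\xi)\cdot\psi+h(\chi\times e_3)\cdot(\partial_y\xi-c\times\xi)-h^2\chi_\perp\cdot c .
$$

Integrate $-(\chi'-\mu\chi)\cdot c'$ by parts in $x$. By (10), its bulk contribution cancels the last term above. Integrating also the $\partial_y\xi$ term by parts, we obtain

$$
\mathcal B=-\oint j\cdot\Omega+\int\big\{(\chi\times\xi)\cdot\psi-h(\chi\times e_3)\cdot(c\times\xi)-h(\partial_y\chi\times e_3)\cdot\xi\big\},
$$

where $j=(\chi'-\mu\chi)|_{x=\ell}$. The bulk terms are bounded by $C\sqrt\Delta\,M$, by (16) and (17).

For the wall term, $\partial_yn=\Omega\times n$ gives $\Omega=(\Omega\cdot n)n+n\times\partial_yn$. Hence

$$
\oint j\cdot\Omega=\oint(j\cdot n)(\Omega\cdot n)-\oint\partial_y(j\times n)\cdot(n-e_3).
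$$

The third component of (10) decouples and vanishes at $x=0$. So $j\cdot e_3$ is a fixed multiple of $ga_\ell\cdot e_3$. Because $ga_\ell\cdot n=a_\ell\cdot e_3=0$, we have $ga_\ell\cdot e_3=ga_\ell\cdot(e_3-n)$. It follows that $|j\cdot n|\le C|n-e_3|$. Moreover, $|\partial_y(j\times n)|\le C|\Omega|$. The wall term is therefore at most

$$
C\|n-e_3\|_\circ\|\Omega\|_\circ\le C\sqrt\Delta\,M,
$$

and (15) is proved.

### D. The Lyapunov functional

The quantity $\mathcal L=2\mathcal P+(C_1^2+1)\Delta$ is conserved. By (15) and $2C_1\sqrt\Delta M\le M^2+C_1^2\Delta$, it satisfies

$$
M^2+\Delta\le\mathcal L\le3M^2+(2C_1^2+1)\Delta .\tag{18}
$$

To finish, we show that $M^2+\Delta$ is comparable to $d^2$. For every $\theta$,

$$
\begin{aligned}
\beta&=\big(B+(a^\theta)'\big)+(\chi-a^\theta)',\\
\psi&=\big(D_y\varphi+a^\theta\times he_3\big)+(\chi-a^\theta)\times he_3+\chi\times\xi ,
\end{aligned}\tag{19}
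$$

and $|\chi-a^\theta|+|(\chi-a^\theta)'|\le C|g-R_\theta|$. The first bracket in each line is a component of $\mathcal F-\mathcal F^\theta$. Each expression squared in (8) is also a combination of such components with bounded coefficients. Thus $M^2+\Delta\le Cd_\theta^2$ for all $\theta$.

Conversely, by (17) there is a point $y_0$ with $|n(y_0)-e_3|\le C\sqrt\Delta$. Composing $g(y_0)$ with the shortest rotation that takes $n(y_0)$ to $e_3$ gives some $R_\theta$. For this $\theta$, (16) gives

$$
\sup_y|g-R_\theta|\le C\sqrt\Delta+C\oint|\Omega|\le C(\sqrt\Delta+M).
$$

Now (19) controls the $B$ and $D_y\varphi$ components of $\mathcal F-\mathcal F^\theta$. Equations (8) and (17) control all the others. Hence $d^2\le C(M^2+\Delta)$.

Together with (18), this gives $C^{-1}d^2\le\mathcal L\le Cd^2$. Conservation of $\mathcal L$ proves Result 3.

## VI. SMALL FLUCTUATIONS AND STABILITY

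We now allow any stationary condensate, with no restriction on $a$ or on the zeros of $h$. A *growing mode* is a solution of the linearized equations (1) that

- is proportional to $e^{-i\omega t+iqy}$, with $\mathrm{Im}\,\omega>0$ and $q\in\mathbb Z/L$;
- has $\delta A_t=\delta A_y=\delta\varphi=0$ on the walls;
- is not a gauge transformation.

Let $N$ be the number of zeros of $h$ in $0<x<\ell$. Let

$$
K_H=-\partial_x^2+\gamma(3h^2-v^2),
$$

with Dirichlet conditions, be the operator for perturbations of the Higgs profile.

**Result 4.**

*(i) If $N=0$, there is no growing mode, for any $L$.*

*(ii) If $N\ge1$, there is a growing mode for every sufficiently large $L$, the profiles $a$ and $h$ being held fixed.*

*(iii) Suppose that $N\ge1$ and $a=w(x)e_1$. There is a growing mode with $q=0$, and hence for every $L$, in each of these cases: (a) $K_H>0$; (b) $N\ge2$; (c) $\gamma>1/2$; (d) $\max|w|$ is sufficiently small.*

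### A. Reduction of the twelve equations

Put $s=\omega-q$, which is non-zero for a growing mode. On the background, $D_+=\partial_+$ acts as $-is$. We can therefore impose $\delta A_t+\delta A_y=0$ by a gauge transformation that vanishes on the walls. The remaining fields are

$$
\delta A_t=-\delta A_y=c,\qquad\delta A_x=\eta,\qquad\delta\varphi=\xi .
$$

Write $\varphi_0=he_3$ and $f=\partial_+c$. On the background $D_-=\partial_-+2a\times$, and

$$
\delta E_y=-f,\qquad\delta(E_x-B)=\partial_+\eta,\qquad\delta(E_x+B)=D_-\eta-2c',\qquad\delta(D_+\varphi)=\partial_+\xi .
$$

First consider

$$
\mathcal G+\mathcal Y=(D_x+\mu)(E_x-B)+D_+E_y+\varphi\times D_+\varphi .
$$

Its linearization is a total $\partial_+$ derivative, and it determines $c$ through

$$
f=\eta'+\mu\eta+\varphi_0\times\xi.\tag{20}
$$

Next use the identities

$$
2(D_tE_x+D_yB)=D_+(E_x+B)+D_-(E_x-B),\qquad D_t^2-D_y^2=D_-D_+-E_y\times .
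$$

They turn $\delta\mathcal X=0$ and $\delta\mathcal H=0$ into

$$
\begin{aligned}
-\partial_+D_-\eta&=-f'+\mu f+\varphi_0\times\xi'-\varphi_0'\times\xi+h^2\eta_\perp,\\
-\partial_+D_-\xi&=f\times\varphi_0-\xi''-\eta'\times\varphi_0-2\eta\times\varphi_0'+\gamma(h^2-v^2)\xi+2\gamma h^2\xi_3e_3 .
\end{aligned}\tag{21}
$$

Once (20) and (21) hold, identity (2) gives $\partial_+\delta\mathcal G=0$. Thus $\delta\mathcal G=\delta\mathcal Y=0$, and no equation is lost.

Inserting (20) into (21), we arrive at a problem for $\Psi=(\eta,\xi)$:

$$
K\Psi=s\,(s+2q+2J)\,\Psi,\qquad J=i\,a(x)\times,\tag{22}
$$

$$
K\begin{pmatrix}\eta\\ \xi\end{pmatrix}=
\begin{pmatrix}-\eta''+\mu^2\eta+h^2\eta_\perp-(2h'-\mu h)\,e_3\times\xi\\[2pt]
-\xi''+\gamma(h^2-v^2)\xi+h^2\xi_\perp+2\gamma h^2\xi_3e_3+(2h'-\mu h)\,e_3\times\eta\end{pmatrix}.
$$

The boundary conditions are $\xi=0$ and $\eta'+\mu\eta=0$; the latter expresses $c=0$.

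The operator $K$ is self-adjoint, is bounded below and has compact resolvent. It does not depend on $a$. The gauge background enters only through the bounded Hermitian operator $J$.

The quantities $\partial_+\eta$ and $\partial_+\xi$ are variations of covariant fields that vanish on the background. They are therefore gauge invariant at linear order. If $\Psi=0$, then (20) gives $c=0$. Consequently, growing modes correspond exactly to non-zero solutions of (22) with $\mathrm{Im}\,s>0$.

As a check, $h=v$ gives the charged masses $\frac12(\sqrt{\mu^2+4v^2}\pm\mu)$ of the Maxwell-Chern-Simons-Higgs system [15].

Pairing (21) with $\bar\Psi$ and using $f=\xi=0$ on the walls, we find

$$
\langle\Psi,K\Psi\rangle=\int_0^\ell\!dx\,\Big\{|f|^2+|\xi'+\eta\times\varphi_0|^2-2\,\mathrm{Re}\,\bar\xi\cdot(\eta\times\varphi_0')+\gamma(h^2-v^2)|\xi|^2+2\gamma h^2|\xi_3|^2\Big\}.\tag{23}
$$

### B. Higgs profiles without zeros

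Let $N=0$. Use $\gamma(h^2-v^2)=h''/h$ in (23) and integrate by parts. The boundary term $(h'/h)|\xi|^2$ vanishes, even at a simple zero of $h$ on a wall. Hence

$$
\langle\Psi,K\Psi\rangle=\int_0^\ell\!dx\,\Big\{|f|^2+\Big|\xi'+\eta\times\varphi_0-\frac{h'}h\xi\Big|^2+2\gamma h^2|\xi_3|^2\Big\}\ge0 .
$$

For a normalized solution of (22),

$$
s^2+2\big(q+\langle\Psi,J\Psi\rangle\big)s-\langle\Psi,K\Psi\rangle=0 .
$$

This quadratic has real coefficients and a non-negative discriminant. Therefore $s$ is real, which proves (i).

### C. Higgs profiles with zeros

The operator $K$ splits into four blocks:

- $K_H$, acting on $\xi_3$;
- $K_0=-\partial_x^2+\mu^2$, acting on $\eta_3$, which is non-negative and has kernel spanned by $e^{-\mu x}$;
- two copies of an operator $K_W$, acting on pairs $(X,Y)$ through $(\eta,\xi)=(Xe_1,Ye_2)$ and $(\eta,\xi)=(Xe_2,-Ye_1)$.

By (23), the quadratic form of $K_W$ on real pairs is

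$$
Q_W=\int_0^\ell\!dx\,(X'+\mu X-hY)^2+\mathcal U,
$$

$$
\mathcal U=\int_0^\ell\!dx\,\big\{Y'^2+\gamma(h^2-v^2)Y^2+h^2X^2+2X(h'Y-hY')\big\}.\tag{24}
$$

We first show that *$Q_W$ is negative definite on a subspace of dimension $N$.*

Let $x_0$ be an interior zero of $h$, so that $h'(x_0)\ne0$. Choose $Y$ supported near $x_0$ with $Y(x_0)=1$. Take $X=-m\rho_\epsilon/h'(x_0)$, where $\rho_\epsilon$ is a smooth bump at $x_0$ of width $\epsilon$ and integral one. As $\epsilon\to0$, the term $\int h^2X^2$ is $O(\epsilon)$, and

$$
\mathcal U\longrightarrow\int_0^\ell\!dx\,\{Y'^2+\gamma(h^2-v^2)Y^2\}-2m .
$$

This is negative for large $m$. Using disjoint supports at the different zeros gives an $N$-dimensional space on which $\mathcal U<0$.

To remove the first term of $Q_W$, shift $(X,Y)$ by $(\vartheta',h\vartheta)$, with $\vartheta=0$ on the walls. The bilinear form of $\mathcal U$ between this shift and any $(X,Y)$ is $\int(h'\vartheta Y)'\,dx=0$. So $\mathcal U$ is unchanged. On the other hand, $X'+\mu X-hY$ changes by $\vartheta''+\mu\vartheta'-h^2\vartheta$. This operator is invertible with Dirichlet conditions, by the argument used for (10).

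We can thus make $X'+\mu X-hY$ vanish identically. The shifted pairs obey the boundary conditions and have $Q_W=\mathcal U$. This proves the claim.

A negative eigenvalue of $K$ does not by itself give a growing mode, because $J$ acts as a gyroscopic force. To prove (ii), write (22) as

$$
(K-2sJ)\Psi=(s^2+2qs)\Psi .
$$

We use the following theorem of Rellich and Kato [16, Theorem VII.3.9]. For a self-adjoint holomorphic family with fixed domain and compact resolvent, the eigenvalues and eigenvectors can be chosen holomorphic in a neighborhood of the real axis.

Choose such an eigenvalue $\Lambda(s)$ of $K-2sJ$ with $\Lambda(0)<0$. Its eigenvector solves (22) when

$$
q=\hat q(s)\equiv\frac{\Lambda(s)-s^2}{2s}.
$$

For real $s$ we have $|d\Lambda/ds|\le2\max|a|$. Hence $\hat q\to-\infty$ both as $s\to0^+$ and as $s\to+\infty$. So $\hat q$ attains its maximum $q_*$ over $s>0$ at some point $s_*$.

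Take a small complex disc around $s_*$, contained in $\mathrm{Re}\,s>0$. The function $\hat q$ is holomorphic and non-constant there. By the open mapping theorem, its image contains an interval $(q_*,q_*+\delta)$. The preimages of this interval cannot be real, since $q_*$ is the maximum. They come in conjugate pairs, so we may take $\mathrm{Im}\,s>0$.

For $L>1/\delta$ the interval contains a point of $\mathbb Z/L$. This proves (ii).

### D. Instability at every radius

Let $a=we_1$, $q=0$ and $\omega=i\sigma$ with $\sigma>0$. Then (22) is the real equation

$$
(K+\sigma^2+2\sigma w\,e_1\times)\Psi=0 .
$$

It splits into two sectors:

| Sector | $\eta$ | $\xi$ | $K_n$ | $T(X,Y)$ |
|---|---|---|---|---|
| I | $Xe_1$ | $Ye_2+Ze_3$ | $K_H$ | $wY$ |
| II | $Xe_2+Ze_3$ | $-Ye_1$ | $K_0$ | $wX$ |

In both sectors,

$$
(K_W+\sigma^2)(X,Y)=2\sigma T^\dagger Z,\qquad(K_n+\sigma^2)Z=-2\sigma T(X,Y).
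$$

If $K_n\ge0$, we can eliminate $Z$. This gives $S(\sigma)(X,Y)=0$, with the self-adjoint operator

$$
S(\sigma)=K_W+\sigma^2+4\sigma^2\,T^\dagger(K_n+\sigma^2)^{-1}T .
$$

The lowest eigenvalue of $S(\sigma)$ is continuous for $\sigma>0$ and positive for large $\sigma$. Let $\pi_n$ be the projector onto the kernel of $K_n$. As $\sigma\to0$, the quadratic form of $S(\sigma)$ on a fixed pair tends to

$$
Q_W[X,Y]+4\,\|\pi_nT(X,Y)\|^2_{L^2(0,\ell)}.\tag{25}
$$

If (25) is negative for some pair, the lowest eigenvalue crosses zero at some $\sigma>0$. This gives a mode growing as $e^{\sigma t}$. We check the four cases.

(a) If $K_H>0$, use sector I. There $\pi_n=0$, and any pair with $Q_W<0$ will do.

(b) If $N\ge2$, use sector II. The negative subspace contains a non-zero pair with $\int e^{-\mu x}wX\,dx=0$, and for this pair the second term of (25) vanishes.

(c) Let $\gamma>1/2$. By (a), we may assume that there is $Y\ne0$ with $\langle Y,K_HY\rangle\le0$. Use sector II with $X=0$. The second term of (25) vanishes, and

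$$
Q_W[0,Y]=\langle Y,K_HY\rangle-(2\gamma-1)\int_0^\ell h^2Y^2dx<0 .
$$

(d) In sector II, fix a pair with $Q_W<0$. The second term of (25) is $O(\max w^2)$, so the sum is negative for small $w$.

This completes the proof of Result 4.

### E. The constant, kink and periodic profiles

We now apply these results to the solutions (6), (7) of [3].

*Constant profile.* Result 3 applies for every height, radius, amplitude and Chern-Simons coupling.

*Kink.* If the zero of the kink lies outside $[0,\ell]$, Result 3 applies. If it lies on a wall, Results 2 and 4(i) apply.

If the zero lies inside, the condensate is unstable for every $L$. Indeed, $K_Hh'=0$ and $h'$ has no zeros, so

$$
\langle Z,K_HZ\rangle=\int_0^\ell h'^2\big((Z/h')'\big)^2dx>0\qquad(Z\neq0),
$$

and case (a) applies. Notice that the two diagonal operators of the radial test in [3], namely $K_H$ and $-\partial_x^2+h^2$, are both positive here. That test therefore misses the instability.

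*Periodic profile.* Take the height to be half a period of $\mathrm{sn}$. If the walls lie at zeros of $h$, Results 2 and 4(i) apply. In every other position $N=1$.

The height is then one period of the potential in $K_H$. The functions $\mathrm{cn}\,\mathrm{dn}\propto h'$ and $\mathrm{sn}\,\mathrm{dn}$ are antiperiodic eigenfunctions, with eigenvalues $0$ and $3\kappa^2b^2$. They have one zero per period, so they are the two lowest antiperiodic eigenfunctions [17].

A function vanishing on both walls extends antiperiodically. Hence $K_H>0$ unless $h'$ vanishes on the walls. Apart from that one position, case (a) gives an instability for every $L$. In that position, (ii) and cases (c) and (d) still apply.

## VII. CONCLUSIONS

The analytic condensates of [3] are part of an infinite-dimensional chiral family, and their stability can be studied without restricting the perturbations to an ansatz. Profiles with no interior zero saturate the bound $H\ge P+H_h$. For strictly positive profiles, a second conserved quantity gives the uniform non-linear estimate (12). At linear order the criterion is sharp: a stationary condensate has no growing mode at any radius exactly when its Higgs profile has no interior zero.

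These results concern the classical theory on cylinders of finite height with Dirichlet walls. Estimate (12) is an a priori bound for smooth solutions, and we have not studied the existence theory of the initial-boundary value problem. Two cases are only partly settled.

- When $h$ vanishes on a wall but not inside, we control $\Delta$ and exclude growing modes, but we have not obtained (12).
- For $a=we_1$ with $N=1$, $\gamma\le1/2$ and $K_H$ not positive definite, we have not determined whether a strong gauge field can stabilize a narrow cylinder.

## APPENDIX: THE BALANCE LAWS

Let $\simeq$ denote equality up to a total $y$ derivative. By (1), the Bianchi identity and $D_tD_i\varphi=D_i\Pi+E_i\times\varphi$,

$$
\begin{aligned}
\tfrac12\partial_t\big(|E_x|^2+|E_y|^2+|B|^2\big)&\simeq\partial_x(E_y\cdot B)-E_i\cdot(\varphi\times D_i\varphi),\\
\partial_t\big(\tfrac12|\Pi|^2+\tfrac12D_i\varphi\cdot D_i\varphi+V\big)&\simeq\partial_x(\Pi\cdot D_x\varphi)+E_i\cdot(\varphi\times D_i\varphi).
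\end{aligned}
$$

Their sum gives the first equation in (3). Using also the Gauss law and $[D_x,D_y]\varphi=B\times\varphi$,

$$
\begin{aligned}
\partial_t(E_x\cdot B)&\simeq\partial_x(E_x\cdot E_y)-B\cdot(\varphi\times D_x\varphi)+E_y\cdot(\varphi\times\Pi),\\
\partial_t(\Pi\cdot D_y\varphi)&\simeq\partial_x(D_x\varphi\cdot D_y\varphi)-B\cdot(\varphi\times D_x\varphi)+E_y\cdot(\varphi\times\Pi).
\end{aligned}
$$

Their difference gives the second. The terms containing $\mu$ cancel in both computations.

## REFERENCES

[1] A. M. Polyakov, Nucl. Phys. B **120**, 429 (1977).

[2] S. Deser, R. Jackiw and S. Templeton, Ann. Phys. **140**, 372 (1982).

[3] F. Canfora, D. Flores-Alfonso, M. Lagos and A. Vera, *Analytic non-homogeneous condensates in the (2+1)-dimensional Yang-Mills-Higgs-Chern-Simons theory at finite density*, arXiv:2111.03778.

[4] F. Canfora, D. Hidalgo, M. Lagos, E. Meneses and A. Vera, arXiv:2208.07925.

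[5] C. Corral, D. Flores-Alfonso, G. Giribet and J. Oliva, arXiv:2404.15569.

[6] S. Coleman, Phys. Lett. B **70**, 59 (1977).

[7] Vachaspati and T. Vachaspati, Phys. Lett. B **238**, 41 (1990).

[8] B. Carter and P. Peter, arXiv:hep-th/9905025.

[9] *Solitonic self-sustained charge and energy transport on the superconducting cylinder*, arXiv:2302.11664.

[10] N. K. Nielsen and P. Olesen, Nucl. Phys. B **144**, 376 (1978).

[11] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[12] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[13] J. B. Kogut and D. E. Soper, Phys. Rev. D **1**, 2901 (1970).

[14] A. I. Bochkarev and M. E. Shaposhnikov, Mod. Phys. Lett. A **2**, 417 (1987). For elliptic profiles on a circle, see arXiv:hep-th/0005207.

[15] R. D. Pisarski and S. Rao, Phys. Rev. D **32**, 2081 (1985).

[16] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).

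[17] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
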